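# Projective normality and deformations of Fano zero loci in Grassmannians: all the exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Fano manifold cut out in a Grassmannian by a general section of a globally generated homogeneous vector bundle. For irreducible bundles, Küchle proved that $X$ is projectively normal and that its small deformations are obtained by moving the section. We decide both properties for every homogeneous bundle. Each of them fails exactly for a short explicit list. As an application we find Fano manifolds whose anticanonical bundle is very ample and generates the Picard group, but whose anticanonical embedding is not projectively normal.

## INTRODUCTION

Let $Y=Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $V=\mathbb C^n$, and put $m=n-k$. Let $\mathcal U$ be the tautological subbundle, $Q=\mathcal U^*$ and $R=V/\mathcal U$. The isomorphism $Gr(k,n)\simeq Gr(m,n)$, which we call *duality*, exchanges $Q$ and $R$.

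Throughout, $F$ is a globally generated homogeneous bundle on $Y$, and $X$ is the zero scheme of a general section $\sigma$. We assume that $X$ is Fano, that is, $\dim X>0$ and $-K_X$ is ample. We call $X$ *$t$-normal* if $H^0(Y,\mathcal O(t))\to H^0(X,\mathcal O(t))$ is onto, and *projectively normal* if this holds for all $t\ge0$. Connectedness is not assumed; it is the case $t=0$. The family of $X$ is *complete* if every small deformation of $X$ is induced by a deformation of $\sigma$.

If $Y$ is a projective space, then $X$ is a complete intersection and has both properties. By (3.1) and (3.2) below, nothing else is lost by assuming that $F$ is *reduced*: $k,m\ge2$, and $F$ is a direct sum of irreducible homogeneous bundles other than $Q$ and $R$. The letter $L$ denotes a sum of line bundles, possibly zero.

**Theorem 1.** *Let $F$ be reduced. Then $X$ is projectively normal unless, up to duality,*
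$$F=(S^2Q)^{\oplus c}\oplus L\quad\text{with}\quad n\le (c+1)k .$$
*In this case $X$ is $t$-normal if and only if $t\ne c-1$.*

**Theorem 2.** *Let $F$ be reduced. The family of $X$ fails to be complete if and only if, up to duality, $F$ is one of the following:*

(a) *$(S^2Q)^{\oplus2}$ or $(S^2Q)^{\oplus2}\oplus\mathcal O(1)$ on $Gr(k,2k+4)$;*

(b) *$(S^2Q)^{\oplus c}\oplus\mathcal O(c-1)\oplus L$ with $c\ge2$ and $n\le(c+1)k$;*

(c) *$S^2Q\oplus Q(1)$ on $Gr(2,7)$;*

(d) *$S^2Q\oplus\Lambda^3Q$ on $Gr(4,9)$.*

**Theorem 3.** *Let $k>c\ge3$, and let $X$ be the variety of $(k-1)$-planes in the intersection of $c$ general quadrics in $\mathbb P^{c(k+1)}$. Then $-K_X$ is very ample and generates $\operatorname{Pic}X$, and the map $S^tH^0(-K_X)\to H^0(-tK_X)$ is onto if and only if $t\neq c-1$.*

Küchle [Kü1] proved $t$-normality for $t\ge1$ and completeness when $F$ is irreducible, and when $F$ is fully reducible and $X$ is a fourfold with $\operatorname{Pic}X=\mathbb ZK_X$. For normality he also allowed line bundles to be added to an irreducible bundle. Theorems 1 and 2 contain these results, since all connected exceptions have dimension at least five. They settle his Question 7.2, on arbitrary fully reducible bundles. Theorem 3 supplies the examples asked for in his Question 7.1; the smallest has dimension 18.

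Some of the exceptions were known. Casagrande [Ca] deduced from the Verlinde formula that linear normality fails for $(S^2Q)^{\oplus2}$ on $Gr(k,2k+3)$, $k\ge3$. The first variety in (a) is a moduli space of rank two bundles on a hyperelliptic curve [DR], and it deforms with the curve. For linear spaces in complete intersections, Borcea [Bor] and Wehler [We] obtained completeness theorems, and Debarre and Manivel [DM, §4] proved projective normality for large $n$. An incomplete family defined by a spinor construction appears in [Fr].

Like these authors we use the Koszul complex and Bott's theorem. We also use Küchle's observation that higher cohomology requires a jump of size $m$ in a weight. We turn this jump into an upper bound, independent of $n$, for the sum of $\min(\mu_1,\mu_2)$ over the weights $\mu$ of $F$. Very few bundles satisfy the bound. For two of the surviving series the usual vanishing criterion is not enough, and we show that the extra sections of the normal bundle come from vector fields along $X$. The missing sections in Theorem 1 are explicit determinants, detected by the residue theorem.

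## 1.

Write $\det F=\mathcal O(d)$ and $\iota=n-d$. Then $-K_X=\mathcal O_X(\iota)$, so $\iota\ge1$. Let $\Theta=Q\otimes R$ be the tangent bundle of $Y$. For a bundle $E$ on $Y$, the Koszul complex gives a spectral sequence
$$H^q_p(E):=H^q(Y,E\otimes\Lambda^pF^*)\ \Longrightarrow\ H^{q-p}(X,E|_X).\tag{1.1}$$
We call $q-p$ the *degree* of a term. Differentials raise the degree by one and do not increase $q$. The restriction $H^0(E)\to H^0(E|_X)$ is onto if $H^p_p(E)=0$ for all $p\geq 1$.

By Nakano vanishing $H^2(\Theta_X)=0$, so there is an exact sequence
$$H^0(\Theta|_X)\to H^0(F|_X)\to H^1(\Theta_X)\to H^1(\Theta|_X)\to H^1(F|_X)\to0.\tag{1.2}$$
The family is complete exactly when the induced map $\kappa:H^0(Y,F)\to H^1(\Theta_X)$ is onto. As in [We], this holds if
$$H^p_p(F)=0\quad(p\ge1),\qquad H^{p+1}_p(\Theta)=0\quad(p\ge0).\tag{1.3}$$
It fails if $h^1(\Theta|_X)>h^1(F|_X)$.

Let $M(X)$ be the cokernel of $\bigoplus_tH^0(Y,\mathcal O(t))\to\bigoplus_tH^0(X,\mathcal O(t))$.

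**(1.4) Lemma.** *Let $F=F'\oplus L$ with $L=\bigoplus\mathcal O(d_i)$. Write $\sigma=(\sigma',f_1,f_2,\dots)$, and let $X'$ be the zero scheme of $\sigma'$.*

(i) *$M(X)=M(X')/\sum f_iM(X')$.*

(ii) *If the family of $X'$ is complete and $X$ is $d_i$-normal for all $i$, then the family of $X$ is complete.*

*Proof.* (i) Cut by one $f_i$ at a time. The manifold being cut is Fano of dimension at least two, so $H^1(\mathcal O(t))=0$ on it for all $t$ by Kodaira vanishing.

(ii) Consider the exact sequence $H^0(L|_X)\to H^1(\Theta_X)\to H^1(\Theta_{X'}|_X)$. In view of the hypotheses, it suffices to show that $H^1(\Theta_{X'})\to H^1(\Theta_{X'}|_X)$ is onto. Each $\Theta_{X'}\otimes\Lambda^pL^*$ is a sum of ample twists of $\Omega_{X'}^{\dim X'-1}$. By Nakano vanishing its $H^{p+1}$ is zero for $p\ge1$, and the Koszul complex of $X$ in $X'$ gives the claim. ∎

## 2.

The irreducible homogeneous bundles are the bundles $\Sigma^aQ^*\otimes\Sigma^bR^*$, where $a\in\mathbb Z^k$ and $b\in\mathbb Z^m$ are non-increasing. Put
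$$\alpha_i=a_i-i+1,\qquad \beta_j=j-b_j .$$

**Theorem** (Bott [Bot]). *If the sets $\alpha$ and $\beta$ meet, the bundle has no cohomology. Otherwise its only nonzero group is $H^q$, where $q$ is the number of pairs with $\alpha_i>\beta_j$. This group is the irreducible $SL_n$-module whose highest weight, shifted by the half sum of the positive roots, is the decreasing arrangement of $-(\alpha\cup\beta)$.*

In particular, $\Sigma^aQ^*$ has $H^q\neq0$ with $q>0$ exactly when, for some $1\le s\le k$,
$$q=sm,\qquad a_s\ge m+s,\qquad a_{s+1}\le s.\tag{2.1}$$
For $\Sigma^aQ^*\otimes R$ the condition is $a_{s+1}\le s$ together with
$$q=sm,\ \ a_s> m+s,\qquad\text{or}\qquad q=sm-1,\ \ a_{s-1}> a_s=m+s-1.\tag{2.2}$$

A bundle associated with $Q$ is identified with its $GL_k$-module. The weights of $Q$ are $e_1,\dots,e_k$, and weights are counted with multiplicity. If $A$ is such a bundle and $\det A=\mathcal O(d(A))$, then $\sum_\mu\mu_i=d(A)$ for each $i$.

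We use Pieri's rule and the following decompositions, in Frobenius notation [Wey, 2.3.9]:
$$\Lambda^u(S^2Q)=\bigoplus\Sigma^{(u_1,\dots,u_r|u_1-1,\dots,u_r-1)}Q,\qquad \Lambda^u(\Lambda^2Q)=\bigoplus\Sigma^{(u_1-1,\dots,u_r-1|u_1,\dots,u_r)}Q.\tag{2.3}$$
The sums run over $u_1>\dots>u_r>0$ with $\sum u_i=u$. For a partition in the second sum, the set $\alpha$ consists of $0$ and exactly one of $\pm i$ for each $1\le i<k$. Its positive elements are the $u_i$.

## 3.

We first justify the restriction to reduced bundles.

**(3.1)** *As a vector bundle, $F$ is a sum of irreducible homogeneous bundles.* We use the quiver point of view of [OR]. Decompose the fibre of $F$ under the Levi subgroup. Since $\operatorname{rk}F<km$, in every constituent $a$ or $b$ is constant. If $Y$ is a projective space, all constituents have rank one and the nilradical acts trivially.

Let $k,m\ge2$. The nilradical $Q^*\otimes R^*$ can only map $Q(t)$ to $R^*(t)$ and $R(t)$ to $Q^*(t)$. Two such arrows are composable only if $k=2$ or $m=2$. The composite of the actions of $\xi$ and $\eta$ then has the form $\eta^T\omega\xi$, with $\omega$ a symplectic form on $\mathbb C^2$. This is not symmetric in $\xi,\eta$. As the nilradical is abelian, the maps between multiplicity spaces compose to zero. So they form complexes of vector spaces, which split into pieces with one or two terms. The two-term pieces give $V\otimes\mathcal O(t)$ or $V^*\otimes\mathcal O(t)$, and these are sums of line bundles.

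**(3.2)** *Summands $Q$ and $R$ can be removed* (cf. [Kü2], [IIM]). If $F=Q\oplus F'$, then $X$ lies in $Y'=Gr(k,n-1)$, where $F'$ restricts to a fully reducible bundle. The image of $H^0(Y,F')$ in $H^0(Y',F')$ is an $SL_{n-1}$-submodule that generates the bundle, so by Borel–Weil it is the whole space. The same holds for $\mathcal O(t)$. All nonzero sections of $Q$ are conjugate under $SL_n$. Hence passing to $(Y',F'|_{Y'})$ changes neither $M(X)$ nor the image of $\kappa$. The case of $R$ is dual.

For a partition $\lambda$ and $A=\Sigma^\lambda Q$, put
$$D(A)=\sum_\mu\min(\mu_1,\mu_2),$$
summed over the weights of $A$, and extend $D$ additively. For $k\ge3$ one has:

| $A$ | $\Lambda^2Q$ | $S^2Q$ | $Q^*(1)$, $k\ge4$ | $\Lambda^3Q$, $k\ge5$ | $Q(1)$ | $S^3Q$ | $\Lambda^4Q$, $k=6$ |
|---|---|---|---|---|---|---|---|
| $D(A)$ | $1$ | $1$ | $k-2$ | $k-2$ | $k$ | $k$ | $k$ |
| $d(A)$ | $k-1$ | $k+1$ | $k-1$ | $\binom{k-1}2$ | $k+1$ | $\binom{k+2}2$ | $10$ |

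Here $Q^*(1)=\Lambda^{k-1}Q$. We call the first two bundles *quadratic*.

**(3.3) Lemma.** *Let $k\ge3$, and suppose that $A$ is not a line bundle, not $Q$, and not in the table. Then $D(A)>k$. If some weight of $A$ has two entries that exceed a third by at least $g$, then $D(A)\ge k+g$.*

*Proof.* For $Q(e)$ and $Q^*(e)$ with $e\ge2$ we have $D\ge2k-2$ and $g\le1$. For the other bundles it suffices to show that the number $w$ of weights with $\mu_1\mu_2>0$ exceeds $k$, because $D\ge w$ and $D\ge w+g-1$.

If $\lambda_k>0$, then $w=\operatorname{rk}A>k$. If $\lambda=(r)$ with $r\ge4$, then $w=\binom{r+k-3}{k-1}>k$. Otherwise $\lambda$ has columns of lengths $k>l_1\ge l_2\ge\cdots$ with $l_1\ge2$. A sum of one weight from each $\Lambda^{l_i}Q$ is a weight of $A$. Since $|P+P'|\ge|P|+|P'|-1$ for finite nonempty subsets of $\mathbb Z^k$,
$$w\ge\binom{k-2}{l_1-2}+\sum_{i\ge2}\left(\binom k{l_i}-1\right).$$
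Outside the table this exceeds $k$, except for $\lambda=(2,1)$, and for $\lambda=(2,2)$ with $k=3$. In these two cases $w=2k-2$. ∎

**(3.4)** Suppose that $F\neq0$ is reduced and has no summand of rank one. Since $d(A)\ge D(A)$, a summand $A=\Sigma^\lambda Q$ has $d(A)\ge k+1$, unless $k\ge3$ and $A$ is $\Lambda^2Q$ or $Q^*(1)$. (For $k=2$ use $d(S^rQ(e))=(r+1)(r+2e)/2$.) The dual statement holds for $R$. As $d<k+m$, there are two possibilities.

* $F$ is *pure*: up to duality, all its summands are associated with $Q$.
* $F$ is *mixed*: $k,m\ge3$ and $F=A\oplus B$, with $A\in\{\Lambda^2Q,Q^*(1)\}$ and $B\in\{\Lambda^2R,R^*(1)\}$.

## 4.

We show that mixed bundles give no exceptions. Up to duality there are three cases.

**(4.1)** *$A=\Lambda^2Q$ and $m\le k$.* A general skew form has isotropic $k$-spaces only if $m\ge k-1$. For $m=k-1$ they all contain its kernel. So in both cases the zero locus of the form is the Lagrangian Grassmannian in a $Gr(m,2m)\subseteq Y$. This is also the zero locus of the inverse form, a section of $\Lambda^2R$. As in (3.2), we may replace $F$ by the pure bundle $\Lambda^2R\oplus B$ on $Gr(m,2m)$. Proposition (5.7) will give all the required vanishings for it.

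**(4.2)** *$A=\Lambda^2Q$, $B=R^*(1)$ and $m>k$.* Consider a summand of $E\otimes\Lambda^uA^*\otimes\Lambda^jB^*$ with $H^q\neq0$. We claim that $q=0$ or $q<u$ when $E$ is $\mathcal O(t)$ with $t\geq0$, or $B$, $A$ or $\Theta$. This gives projective normality and (1.3).

The set $\alpha$ of a summand of $\Lambda^uA^*$ is described after (2.3). The bundle $\Lambda^jB^*$ has $b=(j^{m-j},(j-1)^j)$, so its set $\beta$ is
$$\beta(j)=[1-j,\,m+1-j]\setminus\{m+1-2j\}.$$
If $\alpha$ is as in (2.3) and all elements of $\beta$ are positive, then $q\le\sum(u_i-1)$, which gives the claim.

*$E=\mathcal O(t)$.* Here $\beta=\beta(j)+t$. If this set avoids $0$ and is not positive, it contains both $\pm1$, so it meets $\alpha$.

*$E=B$.* Either $\beta=\beta(j-1)$, which has just been treated, or $j<m$ and $\beta=[1-j,m+2-j]\setminus\{2-j,m+2-2j\}$. The latter set is positive for $j=0$. It contains $0$ for $j=1$, and both $\pm1$ for $j=2$. For $j\ge3$ it contains at least three elements of $[-2,2]$, as does $\alpha$.

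*$E=A$.* Now $\beta=\beta(j)$, and two elements of $\alpha$ are lowered by one. For $j\le1$ we have $\beta\supset[1-j,k-1]$, so $q=0$. For $j=2$ we have $0,-1\in\beta$, so the sets meet. For $j\ge3$, $\alpha$ has at least two elements of $[-2,1]$ and $\beta$ has at least three.

*$E=\Theta$.* One element of $\alpha$ is lowered by one, so $\alpha$ contains $\{0,1\}$, $\{0,-1\}$, $\{1,-1\}$ or $\{0,2\}$. The set $\beta$ is
$$[1-j,m+1-j]\setminus\{m-2j\}\ \ (j<m)\quad\text{or}\quad[1-j,m+2-j]\setminus\{m+1-2j,m+1-j\}\ \ (j>0).$$
For $j=0$ we get $q=0$. For $j=1$ we have $0,1\in\beta$, so the sets meet. For $j\ge2$ the interval contains $[-1,2]$, so two of its points in $[-1,2]$, at distance at most two, must be omitted. This forces $j=2$ and $m-1\le2$, which is false.

**(4.3)** *$A=Q^*(1)$, $B=R^*(1)$ and $k,m\ge4$.* Take $E$ as before and a summand of $E\otimes\Lambda^uA^*\otimes\Lambda^vB^*$ with $H^q\ne0$. Then $a_1-a_k\le2$, $b_1-b_m\le2$ and $a_1+b_1\le d=n-2$.

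The pairs with $\alpha_i>\beta_j$ form a Young diagram $\pi$ with $q$ boxes. Let $\pi'$ be its transpose. Disjointness of $\alpha$ and $\beta$ gives $\pi_1-\pi_i\le a_1-a_i$ and $\pi'_1-\pi'_j\le b_1-b_j$. If $\pi_k>0$, then $\pi'_m\geq k-2>0$. All $n$ elements of $\alpha\cup\beta$ then lie in $[\beta_1,\alpha_1]$, which contradicts $a_1+b_1<n$. Hence $\pi_k=0$. It follows that $\pi_1\le2$, $\pi'_m=0$ and $\pi'_1\le2$, so
$$q\le(a_1-a_3)(b_1-b_3).$$

For $\Lambda^uA^*$ itself we have $a_1-a_3\le1$, with equality only if $u\ge2$, and likewise for $\Lambda^vB^*$. Tensoring with $A$ or $B$ increases one factor by at most one. So $q=0$ or $q<u+v$ for $E=\mathcal O(t),A,B$. For $E=\Theta$ both factors are at most one, and $H^1(Y,\Theta)=0$. Thus $X$ is projectively normal and (1.3) holds.

## 5.

Now let $F$ be a sum of bundles $\Sigma^\lambda Q$. Let $E$ be $\mathcal O(t)$ with $t\ge0$, a summand of $F$, $Q$ or $\Theta$. Suppose that $H^q_p(E)\neq0$ with $q>0$.

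Each weight of $\Lambda^pF$ is the sum $\mu_I$ of a set $I$ of $p$ weights of $F$. For $E\ne\Theta$, a contributing summand has $a=\mu_I-\epsilon$, where $\mu_I$ is a highest weight and $\epsilon$ is a weight of $E$. For $E=\Theta$ it has $a=\mu_I-e_l$, and we put $\epsilon=e_l$ or $\epsilon=e_l-e_s$ in the two cases of (2.2). In all cases
$$(\mu_I-\epsilon)_i\ge m+s\quad(i\le s),\qquad(\mu_I-\epsilon)_j\le s\quad(j>s).\tag{5.1}$$
The entries of $\mu_I$ are at most $d<n$, so $s<k$. Put
$$s'=k-s,\qquad h=sm-|I|,\qquad x(\mu)=\sum_{i\le s}\mu_i,\qquad y(\mu)=\sum_{j>s}\mu_j,$$
and extend $x$ and $y$ additively to sets of weights. Let $I^c$ be the complement of $I$. The first half of (5.1) says that $(\mu_{I^c})_i\le s'-\iota-\epsilon_i$. Therefore
$$x(I^c)\le ss'-s\iota-x(\epsilon),\tag{5.2}$$
$$y(I)\le ss'+y(\epsilon),\tag{5.3}$$
$$\Delta:=\sum_{\mu\in I}(x(\mu)-1)\ \ge\ s^2+x(\epsilon)+h,\tag{5.4}$$
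$$D(F)\le k-\iota+g,\qquad\text{where } g=\min_{j>s}\epsilon_j-\max_{i\le s}\epsilon_i.\tag{5.5}$$
Here (5.4) is a restatement of (5.2), so equality holds in both or in neither. For (5.5) use $\sum_\mu\min(\mu_i,\mu_j)\le(\mu_{I^c})_i+(\mu_I)_j$. Adding (5.2) and (5.3) gives
$$x(I^c)+y(I)\le2ss'-s\iota+y(\epsilon)-x(\epsilon).\tag{5.6}$$

The groups that we want to vanish lead to solutions of (5.1) of three types.

* *Type 1*, from $H^p_p(\mathcal O(t))$: $\epsilon=(t,\dots,t)$ and $h=0$.
* *Type 2*, from $H^p_p(F)$: $\epsilon$ is a weight of $F$ and $h=0$.
* *Type 3*, from $H^{p+1}_p(\Theta)$ or $H^{p+1}_p(Q)$: $(\epsilon,h)$ is $(e_l,1)$ or $(e_l-e_s,2)$.

In all three types $x(\epsilon)+h\ge0$, and in type 3 the inequality is strict.

**(5.7) Proposition.** *Let $F\ne0$ be as above, reduced and without summands of rank one. A solution of type 1 exists only if $F=(S^2Q)^{\oplus c}$, $m\le ck$ and $t=c-1$. Solutions of type 2 or 3 exist only in the following cases:*

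(i) *$F=S^2Q$;*

(ii) *$F=(S^2Q)^{\oplus2}$ and $\iota\le2$;*

(iii) *$F=S^2Q\oplus\Lambda^2Q$, $k\ge3$, $s\iota\le2$, and the type is 2;*

(iv) *$F=S^2Q\oplus Q^*(1)$, $k\ge5$, $s=\iota=1$, and the type is 2;*

(v) *cases* (c) *and* (d) *of Theorem 2.*

The proof occupies the rest of this section.

**(5.8)** *The case $k=2$.* Here $s=1$. The weights of a summand with $x>0$ have total $y$ equal to $\binom r2$ for $S^rQ$. This total is at least $3$ for every summand other than $S^2Q$.

Suppose that $\epsilon$ has no negative entry. By (5.2), $\iota=1$, $\epsilon=(0,r)$, $I$ contains all weights with $x>0$, and $\Delta=1+h$. Moreover $y(I)\le r+1$, and if $r\ge2$ then $S^rQ$ is a summand and $h=0$. So either $r=3$, or $F=(S^2Q)^{\oplus c}$ with $c\le r+1\le3$. If $r=3$ or $c=3$, there is no room in $I$ for a weight with $x=0$. Then $\Delta\ge3$, a contradiction. This leaves (i) and (ii). In type 1 we get $t=0$, $c=1$ and $m=2$.

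Otherwise $\epsilon=(-1,1)$ and $h=2$. Then $x(I^c)\le2-\iota$, $y(I)\le2$ and $D(F)\le3$. Since $D(S^rQ(e))=\lfloor r^2/4\rfloor+e(r+1)$, the summands are among $S^2Q$, $Q(1)$ and $S^3Q$. Outside (i) and (ii), $I$ must omit a weight with $x>0$. So $\iota=1$, exactly one such weight is omitted, it has $x=1$, and $\Delta=2$. Again $I$ has no room for a weight with $x=0$. The three possible summands then contribute $1,1,3$ to $\Delta$. Together with $D(F)\le3$ this gives (c).

From now on $k\ge3$.

**(5.9)** *If $s=k-1$, all summands are quadratic.* By (5.1), $\iota=1$, and $\epsilon$ is $re_k$ or $e_k-e_{k-1}$. Let $y_+$ be the total $y$ of the weights with $x>0$.

If $\epsilon=re_k$, all these weights lie in $I$. If $\epsilon=e_k-e_{k-1}$, then all summands are in the table by (5.5) and (3.3), and $I$ omits at most one of these weights. An omitted weight has $x=1$, so it belongs to a quadratic summand or to $S^3Q$. In either case (5.3) gives $y_+\le k-1+\rho$, where one of the following holds: $\rho=1$; or $\rho=2$ and there is a quadratic summand; or $\rho\ge3$ and $S^\rho Q$ is a summand.

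A summand $S^rQ$ with $r\ge3$ contributes $\binom{r+k-1}k-r>k-1+r$ to $y_+$, so there is none. A quadratic summand contributes $k-1$, and any other summand $A$ contributes $d(A)$. By (3.4), a non-quadratic summand can occur only if $F=Q^*(1)$. But then $\iota=m+1>1$.

**(5.10)** *Let $s\le k-2$.* By (3.3) and (5.5), $\epsilon$ is not a weight of a summand outside the table. All the remaining $\epsilon$ have $g\le1$. Hence $D(F)\le k$, and all summands are in the table. If one of them has $D=k$, then it is all of $F$, and $\iota=g=1$. We exclude this.

* $F=Q(1)$. Here $m=2$, and $g=1$ forces $s=1$ and $h=2$. So $I$ is empty, contrary to (5.4).
* $F=S^3Q$. There are $ss'(k+2)/2$ weights with $x,y>0$, so (5.6) forces $k=3$ and $s=1$. Then $m=8$ and $|I|\ge6$. Hence $y(I)\ge8$, contrary to (5.3).
* $F=\Lambda^4Q$, $k=6$. Here $m=5$, and $s>1$ by (5.4). Then $g=1$ forces $s=2$ and type 2. So $|I|=10$ and $y(I)\ge20$, contrary to (5.3).

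In the next two steps we assume that $Q^*(1)$ ($k\ge4$) or $\Lambda^3Q$ ($k\ge5$) is a summand.

**(5.11)** *Let $s=1$.* Let $\ell$ be the number of quadratic summands. By (5.4), at least $1+x(\epsilon)+h$ of them equal $S^2Q$. Since $D(F)\le k$, there is exactly one non-quadratic summand $A=\Lambda^rQ$, with $r\in\{3,k-1\}$. It has $d(A)$ weights with $x=1$; let $u$ of them lie in $I$. Then (5.2) and (5.6) give
$$u\ge d(A)-(k-1)+\iota+x(\epsilon),\qquad(\ell-2)(k-1)+d(A)+u(r-2)+\iota\le y(\epsilon)-x(\epsilon).$$

In type 1, (5.5) gives $\ell=1$, hence $t=0$, and the second inequality fails. In type 3 we have $\ell\ge2$, and it fails again. In type 2 with $r=3$ and $k\ge5$ we have $u\ge3$, and it fails once more.

So the type is 2, $A=Q^*(1)$, $u\ge\iota$, and
$$(\ell-1)(k-1)+u(k-3)+\iota\le y(\epsilon)-x(\epsilon)\le k-1.$$
Thus $\ell=\iota=1$. This is (d) if $k=4$ and (iv) if $k\ge5$. In case (iv) we also get $u=1$ and $\epsilon=(0,1,\dots,1)$.

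**(5.12)** *Let $s,s'\ge2$.* By (5.2) and (5.3),
$$\sum_\mu\min\Big(\frac{x(\mu)}s,\frac{y(\mu)}{s'}\Big)\le k-\iota+\gamma,\qquad\text{where }\gamma=\frac{y(\epsilon)}{s'}-\frac{x(\epsilon)}s\le1.\tag{$*$}$$
If equality holds, it also holds in (5.1)–(5.4). In that case $I$ contains every weight with $x/s>y/s'$ and none with $x/s<y/s'$.

To the left side of $(*)$, a quadratic summand contributes $\min(s,s')\ge2$ and $Q^*(1)$ contributes $k-2$. The contribution of $\Lambda^3Q$ is
$$(s-1)\min(s',s/2)+(s'-1)\min(s,s'/2).$$
This number is $4$ for $k=5$, is $6$ for $s=s'=3$, and exceeds $k$ in the other cases with $k\ge5$.

So if $\Lambda^3Q$ ($k\ge5$) occurs, it is all of $F$. For $k=5$ we have $\Delta\le s^2-1$, contrary to (5.4). For $s=s'=3$ equality holds in $(*)$. Then $m=5$ and $|I|=10$, contrary to $|I|=15-h$.

Hence $Q^*(1)$ is a summand. Either it is the only one and $\iota\ge3$, or the left side of $(*)$ is at least $k$. In both cases equality holds and $\gamma=1$. Thus $s'=2$, and either $\epsilon$ is a weight of a quadratic summand with $x(\epsilon)=0$, or $k=4$ and $x(\epsilon)=-1$. The $s$ weights of $Q^*(1)$ with $x=s-1$ lie in $I^c$, so (5.2) gives $s=2$ and $\iota=1$.

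Therefore $k=4$ and there are two summands. According as the second is $S^2Q$, $\Lambda^2Q$ or $Q^*(1)$, we have $\Delta=5$, $3$ or $4$. Equality in (5.4) requires $\Delta=4$ for the first kind of $\epsilon$ and $\Delta=5$ for the second. Only (d) remains.

**(5.13)** *Finally let $F=(S^2Q)^{\oplus c}\oplus(\Lambda^2Q)^{\oplus c'}$*, with $s$ arbitrary and $\ell=c+c'$. Then
$$2\Delta\le\ell s^2+(c-c')s,\qquad x(I^c)+y(I)\ge\ell ss'.$$
If $\ell=1$, then (5.4) gives $c=1$, and also $t=0$ in type 1. Let $\ell\ge2$.

In type 1, (5.6) gives $t>(\ell-2)s$, and (5.4) gives $2t\le(\ell-2)s+\ell-2c'$. Hence $(\ell-2)(s-1)+2c'\le0$, so $c'=0$ and $t=c-1$. For every $c\geq1$, (5.5) reads $c\le k-\iota$, which means $m\le ck$.

In types 2 and 3, (5.6) gives $(\ell-2)ss'+s\iota\le2$. So $\ell=2$ and $s\iota\le2$. By (5.4) we have $c\ge1$, and $c=1$ excludes type 3. This proves the proposition. ∎

## 6.

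We now prove Theorem 1. Write $F=F'\oplus L$, where $F'$ has no summand of rank one. By Section 4 and (5.7), $M(X')=0$ unless, up to duality, $F'=(S^2Q)^{\oplus c}$ with $m\le ck$. In that case $M(X')$ is concentrated in degree $c-1$. In either case $M(X)=M(X')$ by (1.4).

It remains to show that $X$ is not $(c-1)$-normal when $F=(S^2Q)^{\oplus c}$ and $j:=ck-m\ge0$. For $c=1$, nonemptiness forces $n=2k$, and $X$ has two components. So let $c\ge2$. The Fano condition says $j\le k-c-1$. Write $\sigma=(q_1,\dots,q_c)$, a tuple of symmetric bilinear forms on $V$.

**(6.1) Lemma.** *There are subspaces $U'\subset U''\subset V$, of dimensions $k-1$ and $k+c$, with $q_i(U',U'')=0$ for all $i$ and such that:*

(i) *the map $U'^{\oplus c}\to(V/U'')^*$, $(u_i)\mapsto\sum q_i(u_i,\cdot)$, is onto;*

(ii) *the induced quadrics in $\mathbb P(U''/U')=\mathbb P^c$ meet transversally in $2^c$ points.*

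*Proof.* The pairs consisting of a tuple and a flag with $q_i(U',U'')=0$ form a vector bundle over the flag manifold. Since $\dim V/U''=c(k-1)-j$, conditions (i) and (ii) hold on a dense open subset of it. So we must show that this variety dominates the space of tuples.

Let $\mathcal B$ be the bundle on the flag manifold whose fibre consists of the bilinear forms on $U'\times U''$ that are symmetric on $U'$. It suffices to find one tuple which, as a section of $\mathcal B^{\oplus c}$, has a transversal zero.

Write $V=V_0\oplus V_3\oplus\dots\oplus V_c$, with $\dim V_i=k-1$ for $i\ge3$ and $\dim V_0=3k+c-2-j$. A general pair of forms on $V_0$ can be written as $q_1=\sum z_l^2$ and $q_2=\sum\tau_lz_l^2$, with distinct $\tau_l$. Let $T=\operatorname{diag}(\tau_l)$. Choose $u\ne0$ with $\sum\tau_l^ru_l^2=0$ for $0\le r\le2j+1$. By Vandermonde, $u$ has at least $2j+3$ nonzero coordinates. Hence $W=\langle u,Tu,\dots,T^ju\rangle$ has dimension $j+1\le k-1$. It is isotropic for both forms, and its common orthogonal $W^\perp$ has codimension at most $j+2=2\dim W-j$.

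The bound $\operatorname{codim}W^\perp\le2\dim W-j$ persists when a vector is added to $W$. It gives
$$\dim W^\perp/W\ge3(k-1-\dim W)+c+1 .$$
Two quadratic forms in at least three variables have a common nontrivial zero. So $W$ extends to an isotropic $U'$ of dimension $k-1$, and there is a $U''\subset U'^\perp$ containing $U'$ of dimension $k+c$. By Bertini's theorem, this flag is a transversal zero of $(q_1,q_2)$ on the flag manifold of $V_0$.

Extend $q_1,q_2$ by zero to $V$. For $i\ge3$, let $q_i$ pair $U'$ perfectly with $V_i$ and be zero on all other blocks of a decomposition refining the one above. The tangent directions $\operatorname{Hom}(U'',V_i)$ map onto the $i$-th copy of $\mathcal B$ and to zero in the other copies. So the zero is transversal. ∎

**(6.2)** On $X$ consider the map
$$\psi:\mathcal U^{\oplus c}\to R^*,\qquad(u_i)\mapsto\sum q_i(u_i,\cdot).$$
Its $m$-th exterior power is a section
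$$\delta\in H^0\big(X,\Lambda^j(\mathcal U^{\oplus c})(c-1)\big)\subset\Lambda^j(V^{\oplus c})\otimes H^0(X,\mathcal O(c-1)).$$

Let $\Gamma\subset X$ consist of the $2^c$ points $U$ with $U'\subset U\subset U''$. They lie in a $\mathbb P^c\subset Y$ which is linear in the Plücker embedding. Along $\Gamma$ the map $\psi$ is block triangular. One diagonal block is the constant surjection (6.1)(i), whose kernel $Z$ has dimension $j$. The other is $(U/U')^{\oplus c}\to(U''/U)^*$, which up to a constant is the Jacobian matrix of the $c$ quadrics. Hence
$$\delta|_\Gamma=\zeta\otimes J,$$
where $\zeta$ spans $\Lambda^jZ$ and $J\in H^0(\Gamma,\mathcal O(c-1))$ is the nowhere vanishing Jacobian determinant.

If $X$ were $(c-1)$-normal, $J$ would be the restriction of a form $f$ of degree $c-1$ on $\mathbb P^c$. Since $K_{\mathbb P^c}(2c)=\mathcal O(c-1)$, the residue theorem [GH, Ch. 5] gives $\sum_{P\in\Gamma}f(P)/J(P)=0$ for every form of this degree. But here the sum would be $2^c$. This proves Theorem 1. ∎

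## 7.

We turn to Theorem 2. By (1.4) and Theorem 1, adding line bundles preserves completeness outside case (b). By Section 4 and (1.3), it remains to examine the list in (5.7), the second bundle in (a), and case (b). Indeed, the Fano condition allows only $\mathcal O(1)$ to be added to the first bundle in (a), and nothing to be added in (c) or (d).

**(7.1)** In case (i) of (5.7), the components of $X$ are rational homogeneous, hence rigid [Bot].

In case (iii) with $\iota=1$ we have $n=2k+1$ and $\dim X=k$, and $X$ is connected by Theorem 1. The skew form is a regular semisimple element of the orthogonal Lie algebra of the symmetric form. So a $k$-dimensional torus preserves both forms. Under this torus $V=U\oplus U^*\oplus\mathbb C$, where $U\in X$ has linearly independent weights. At the point $U$, the fibres of $\Theta$ and $F$ are $U^*\otimes(U^*\oplus\mathbb C)$ and $U^*\otimes U^*$. The tangent space of $X$ is therefore $U^*$, and the torus has an open orbit. Thus $X$ is a toric Fano manifold, and toric Bott vanishing gives $H^1(\Theta_X)=H^1(\Omega_X^{k-1}(-K_X))=0$ (cf. [BB]).

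For the rest of (iii) and for (iv) we refine (1.3). Consider the $GL_k$-map
$$\partial:F^*\otimes\Lambda^pF\to\operatorname{Hom}(\mathfrak{gl}_k,\Lambda^{p-1}F),\qquad\partial(\varphi\otimes\omega)(\xi)=(\varphi\circ\xi)\,\lrcorner\,\omega .$$

**(7.2) Lemma.** *Let $F$ be as in Section 5, with no solution of type 3. Suppose that, for each $p\ge1$, the map $\partial$ is injective on the highest weight vectors of every weight $a$ with $H^p(\Sigma^aQ^*)\ne0$. Then the family of $X$ is complete.*

*Proof.* We use the tangent complex of the Koszul resolution. View $\sigma$ as an equivariant function on the frames of $\mathcal U$. Its derivative is a map $\sigma_*:V\otimes Q\to F$. Its composite with the Euler inclusion $\nu:\operatorname{End}Q\to V\otimes Q$ is $\xi\mapsto\xi\sigma$. So $\Theta_X$ is quasi-isomorphic to the complex $[\operatorname{End}Q\to V\otimes Q\to F]|_X$, placed in degrees $-1,0,1$.

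The transpose of $\partial$ is
$$\theta:\operatorname{End}Q\otimes\Lambda^{p-1}F^*\to F\otimes\Lambda^pF^*,\qquad\xi\otimes\eta\mapsto\sum_i\xi f_i\otimes(f_i^*\wedge\eta),$$
where $(f_i)$ is a basis of $F$. Its anticommutator with the Koszul differential is $\sigma_*\nu$. With the usual signs, the Koszul differential together with $\nu$, $\sigma_*$ and $\theta$ therefore makes $(\operatorname{End}Q\oplus V\otimes Q\oplus F)\otimes\Lambda^\bullet F^*$ into a complex quasi-isomorphic to $\Theta_X$.

This complex has a filtration by subcomplexes. The first is $F$, in degree $1$, and it induces $\pm\kappa$. The further quotients are
$$\mathcal T_p=\big[\operatorname{End}Q\otimes\Lambda^pF^*\xrightarrow{(\nu,-\theta)}(V\otimes Q\otimes\Lambda^pF^*)\oplus(F\otimes\Lambda^{p+1}F^*)\big],\qquad p\ge0,$$
in degrees $-p-1$ and $-p$. It suffices to show that $\mathbb H^1(\mathcal T_p)=0$. There is an exact sequence
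$$H^p_p(\Theta)\to H^{p+1}_{p+1}(F)\to\mathbb H^1(\mathcal T_p)\to H^{p+1}_p(\Theta)=0 .$$
Up to sign, the first arrow is the boundary map $H^p_p(\Theta)\to H^{p+1}_p(\operatorname{End}Q)$ followed by $\theta$. The boundary map is onto because $H^{p+1}_p(Q)=0$. By hypothesis, $\theta$ is a split surjection on every isotypic component that contributes to $H^{p+1}_{p+1}(F)$. ∎

**(7.3)** Write $\mathbb C^k=\mathbb Cv_1\oplus H$ with $H=\langle v_2,\dots,v_k\rangle$. For $\eta\in H$, let $\xi_\eta$ send $v_1$ to $\eta$ and $H$ to zero.

*Case* (iv). Here $p=m=k+1$. By (5.4), $I$ contains $2e_1$ and no weight with $x=0$. By the last sentence of (5.11), every relevant weight vector then has the form
$$z=\varphi\otimes\big(v_1^2\wedge v_1v_2\wedge\dots\wedge v_1v_k\wedge f\big).$$
Here $\varphi$ is dual to $v_2\wedge\dots\wedge v_k$, and $f=v_1\wedge f'$ with $f'\in\Lambda^{k-2}H$. If $z\neq0$, choose $\eta$ with $\eta\wedge f'\ne0$. Then $\partial z(\xi_\eta)\ne0$.

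*Case* (iii) *with $\iota=2$.* Here $s=1$ and $p=m=k+2$. Equality holds in (5.6), so $a=(m+1,1^{k-1})$. Put $H'=v_1H\subset S^2\mathbb C^k$ and $H''=v_1\wedge H\subset\Lambda^2\mathbb C^k$. A highest weight vector $z$ of weight $a$ spans a copy of $\det H$ in
$$(S^2H^*\oplus\Lambda^2H^*)\otimes\big(v_1^2\wedge\Lambda^{k+1}(H'\oplus H'')\big)\simeq(\det H)^2\otimes\!\!\bigoplus_{u+v=k-3}\!\!(S^2H^*\oplus\Lambda^2H^*)\otimes\Lambda^uH^*\otimes\Lambda^vH^* .$$
So each component of $z$ is a totally antisymmetric tensor in $\Lambda^2H^*\otimes\Lambda^uH^*\otimes\Lambda^vH^*$. Under this isomorphism, contraction on $\Lambda^\bullet H''$ becomes exterior multiplication on the last factor. Thus $z\mapsto(\eta\mapsto\partial z(\xi_\eta))$ acts on each component as the partial antisymmetrization
$$\Lambda^2H^*\otimes\Lambda^uH^*\otimes\Lambda^vH^*\to H^*\otimes\Lambda^uH^*\otimes\Lambda^{v+1}H^* .$$
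This is injective on totally antisymmetric tensors, and different components have different targets.

By (7.2), the family is complete in both cases.

**(7.4)** *Case* (ii). Here $m=k+2+\iota$. We determine the terms of (1.1) with $q>0$ for $E=S^2Q$ and $E=\Theta$. Recall that (5.1)–(5.6) hold for terms of any degree.

By (5.6), $s\iota\le2$, and $I$ contains all weights with $x=2$ and none with $x=0$. If $s=2$, equality holds in (5.6), and $\Delta=6$. Then (5.4) shows that the term has degree $2$, with $q\ge2m-1$.

Let $s=1$. The relevant highest weights of $\Lambda^pF$ are $(v+4,\pi)$, where $p=v+2$ and $\Sigma^\pi H\subset\Lambda^v(H\oplus H)$. Thus $\pi=(2^i,1^l)$, with multiplicity $l+1$. Since $a_2\le1$, Pieri's rule gives $i\le1$, so $v\le k$. Conditions (2.1) and (2.2) now leave exactly the following summands.

| $\iota$ | $E$ | $\pi$ | $a$ | $(p,q)$ | multiplicity | $h^q$ of each |
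|---|---|---|---|---|---|---|
| $1$ | $S^2Q$ | $(2,1^{k-2})$ | $(m+1,1^{k-2},0)$ | $(m-1,m)$ | $k-1$ | $n$ |
| $1$ | $\Theta$ | $(1^{k-1})$, and $(2,1^{k-3})$ if $k\geq3$ | $(m,1^{k-2},0)$ | $(m-2,m-1)$ | $2k-2$ | $n$ |
| $2$ | $\Theta$ | $(2,1^{k-2})$ | $(m,1^{k-1})$ | $(m-2,m-1)$ | $k-1$ | $1$ |

These terms have degree one, and no differential can enter or leave them.

For $\iota=1$ we get $h^1(\Theta|_X)=h^1(F|_X)=2(k-1)n$. So $H^0(F|_X)\to H^1(\Theta_X)$ is onto by (1.2). Also $H^p_p(F)=0$ for $p\geq1$. Hence the family is complete.

For $\iota=2$ we get $h^1(\Theta|_X)=k-1$ and $h^1(F|_X)=0$. Hence the family is not complete.

**(7.5)** *The second bundle in* (a). Now $\iota=1$. The weight $(1,\dots,1)$ adds $s$ to the left side of (5.6) if it lies in $I^c$, and $s'$ if it lies in $I$. So $s=1$, equality holds, and for $k\ge3$ this weight lies in $I^c$. For $k\geq 3$ the terms are thus those found for $\iota=2$ in (7.4). Since $H^1(\mathcal O_X(1))=0$, we get $h^1(\Theta|_X)=k-1$ and $h^1(F|_X)=0$.

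For $k=2$ there are, in addition, the highest weight $(5,1)+(1,1)$ with multiplicity two for $E=\Theta$, and $(6,2)+(1,1)$ with multiplicity one for $E=S^2Q$. Each copy contributes one dimension in degree one. So $h^1(\Theta|_X)=3>2=h^1(F|_X)$. In all cases the family is not complete.

**(7.6)** *Case* (b). A nonzero $H^q_p(\Theta)$ with $q>0$ would give, by (5.6),
$$(c-2)ss'+(c-1)+d(L)+s\iota\le2 .$$
This forces $c=2$, $L=0$ and $\iota=1$, which is (7.5). Otherwise $H^0(\Theta)\to H^0(\Theta|_X)$ is onto. By homogeneity of $F$, the image of $H^0(\Theta|_X)$ in $H^0(F|_X)$ then lies in the image of $H^0(Y,F)$. The latter is a proper subspace, because $X$ is not $(c-1)$-normal. By (1.2), $\kappa$ is not onto.

**(7.7)** *Case* (c). Here $m=5$, and the weights of $F$ are $(2,0),(1,1),(0,2),(2,1),(1,2)$. A sum $\mu_I$ has first entry at most $6$, and in case of equality its second entry is at least $4$. So (2.1) gives no term with $q>0$ for $E=F$. For $E=\Theta$, (2.2) allows only $a=(5,1)$ and $\mu_I=(5,2)$. This is the highest weight of $\Lambda^2(S^2Q)\otimes Q(1)$, and it gives $H^4_3(\Theta)=\mathbb C$. Thus $h^1(\Theta|_X)=1>0=h^1(F|_X)$.

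**(7.8)** *Case* (d). Here $k=4$ and $m=5$. Consider terms of any degree with $q>0$, for $E=F$ and $E=\Theta$. The argument of (5.9) does not use $h$, so $s\ne3$. If $s=1$, then $\Delta\le1$, so by (5.4) the term has degree at most $0$; it has $q\le5$. If $s=2$, then equality holds in $(*)$ with $\gamma=1$, and $\Delta=5$.

For $E=F$ and $s=2$, this forces the summand $S^2Q$, with $a=(7,7,2,2)$ and $h=1$. Then $I$ consists of the nine weights with $x\ge y$, so $\mu_I=(7,7,3,3)$. By Pieri's rule this term does not occur. Hence $H^1(F|_X)=0$.

For $E=\Theta$ and $s=2$, it forces $(p,q)=(8,9)$. By (2.3), $(5,4,2,1)$ is a highest weight of $\Lambda^6(S^2Q)$. Adding the highest weight $(2,2,1,1)$ of $\Lambda^2(\Lambda^3Q)$ gives $(7,6,3,2)$. So $a=(7,6,2,2)$ occurs, and $H^9_8(\Theta)\ne0$ by (2.2). No differential enters or leaves this term, so $H^1(\Theta|_X)\ne0$.

This completes the proof of Theorem 2. ∎

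## 8.

For Theorem 3 we use [DM, Théorème 2.1 and Corollaire 3.5]. Take $c$ general quadratic forms on $\mathbb C^n$, and put
$$\delta_-(l)=\min\Big\{l(n-l)-c\tbinom{l+1}2,\ n+1-2l-c\Big\}.$$
The variety of common isotropic subspaces of dimension $l$ is nonempty and smooth of the expected dimension if $\delta_-(l)\ge0$. It is connected with Picard group of rank one if $\delta_-(l)\ge3$.

In our case $n=c(k+1)+1$, so $\delta_-(k)=(c-2)k+2\ge3$ and $\delta_-(k+1)=(c-2)k\ge0$. By adjunction $-K_X=\mathcal O_X(1)$, which is very ample. The Picard group of a Fano manifold is torsion free, so $\operatorname{Pic}X\simeq\mathbb Z$. A pencil of hyperplanes in an isotropic $(k+1)$-space is a line on $X$, so $\mathcal O_X(1)$ is a generator.

Since $k>c$, we have $n\le(c+1)k$. By Theorem 1, $X$ is $t$-normal exactly for $t\ne c-1$. In particular it is $1$-normal. As $Y$ is projectively normal, $S^tH^0(-K_X)$ and $H^0(Y,\mathcal O(t))$ have the same image in $H^0(-tK_X)$. This proves Theorem 3. ∎

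## 9.

The following problems are left open here.

**(9.1) Question.** What is the least dimension of a Fano manifold whose anticanonical bundle is a very ample generator of the Picard group but is not normally generated? Theorem 3 gives the upper bound 18.

**(9.2) Question.** Are the general deformations of the fivefold (c) linear sections of $Gr(2,8)$? Are those of the sixfold (d) intersections of two spinor tenfolds inside a quadric of $\mathbb P^{15}$?

**(9.3) Question.** What are the lists of exceptions when $K_X$ is trivial, or when $Y$ is another rational homogeneous space?
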